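\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}

\title{Forward approximation for the random-field Heisenberg chain:\\
exact resummation and finite-size scaling of eigenstate pseudo-critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the forward approximation for Many-Body Localization, each eigenstate has a pseudo-critical coupling, at which its largest amplitude of order $n=\alpha L$ reaches unity. For the interacting Heisenberg chain, an amplitude is a sum over factorially many correlated paths, and this coupling has been studied only numerically or under independence assumptions. Here all paths and all correlations are kept. We resum every amplitude exactly into at most $16^n$ tree terms, and we bound their small denominators without any non-resonance or level-statistics hypothesis. This proves that the pseudo-critical couplings of all $2^L$ eigenstates stay above a constant times the disorder strength, whatever the Ising interaction. For typical eigenstates they converge to a deterministic limit. Below a threshold $\alpha_0>0$, we prove that their fluctuations are of order $L^{-1/2}$, and not $L^{-1}$, even between the eigenstates of a single sample. These fluctuations are Gaussian for all but countably many $\alpha$. An arbitrarily small admixture of large fields pushes $\alpha_0$ above any prescribed value.
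\end{abstract}

\maketitle

\section{Introduction}

Near a random critical point, samples of the same size $L$ do not become critical together. A useful way to describe this is to give each sample its own pseudo-critical point, whose distribution has a width $L^{-1/\nu_{FS}}$ \cite{domany}. At the Many-Body-Localization (MBL) transition, numerical studies find large differences even between eigenstates of one sample \cite{luitz,khemani}. Monthus \cite{monthus} therefore proposed to give a pseudo-critical point to each eigenstate, and computed it by strong-disorder expansions. In a toy model, the resulting width is $1/L$ within a sample.

For the random-field Heisenberg chain, Ref.~\cite{monthus} uses the forward approximation \cite{agkl,forward}, in which each component of an eigenstate is kept at its lowest non-vanishing order in the hopping $J$. Two further approximations are then made, with conflicting outcomes. If an amplitude is treated as a product of independent factors, the pseudo-critical point is Gaussian with $\nu_{FS}=2$. If the different amplitudes are also treated as independent and the largest one is selected, it follows a Gumbel law with $\nu_{FS}=1$. The general bounds of Refs.~\cite{chayes,harrisMBL} compare different samples, so they do not determine the width within one sample.

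A more basic question comes first. An amplitude of order $n$ contains up to $n!$ paths, and it is not clear that the pseudo-critical coupling stays away from zero when $L\to\infty$. The evidence for this in the Heisenberg chain is numerical \cite{forward}. For weakly interacting fermions, Ros, M\"uller and Scardicchio \cite{ros} resummed the orderings of a class of diagrams into exponentially many effective paths, whose statistics they treated approximately. Gornyi et al.\ \cite{gornyi} found that spectral diffusion, i.e.\ the shift of transition energies by nearby transitions, enhances delocalization. Sirker \cite{sirker} has argued that the factorial number of paths obstructs perturbative constructions unless a systematic cancellation is found.

On the rigorous side, the multiscale constructions of exact eigenstates over the whole spectrum assume limited level attraction \cite{imbrie,dhh,borgnia}, or require heavy-tailed weak links \cite{borgnia}, or hold on an event of exponentially small probability \cite{dghp}. The treatment of the XXZ chain in Ref.~\cite{borgnia} needs random bonds as well as limited level attraction. The results of Ref.~\cite{elgart} concern fixed energy intervals above the ground state.

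In this paper we analyze the forward approximation of the Heisenberg chain with no additional approximation. To our knowledge, this gives the first proof that its critical coupling is non-zero, and the first derivation of a limit law for its eigenstate pseudo-critical points. Section \ref{sec_model} gives the definitions and states the results. In section \ref{sec_trees}, the paths are resummed into trees, whose small denominators are bounded in section \ref{sec_small}. The thermodynamic limit is established in section \ref{sec_limit} and the fluctuations are derived in section \ref{sec_fluct}. Section \ref{sec_conclusion} discusses what remains open.

\section{Pseudo-critical points in the forward approximation}
\label{sec_model}

\subsection{Reminder on the model and on the forward amplitudes}

We consider the chain
\begin{eqnarray}
H=\sum_{j=1}^L h_j\sigma^z_j+J^{zz}\sum_{j=0}^{L}\sigma^z_j\sigma^z_{j+1}
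+2J\sum_{j=1}^{L-1}\left(\sigma^+_j\sigma^-_{j+1}+\sigma^-_j\sigma^+_{j+1}\right)
\end{eqnarray}
with frozen boundary spins $\sigma^z_0=\sigma^z_{L+1}=1$ and an arbitrary real coupling $J^{zz}$. The fields are independent, with a common density $p(h)\le 1/W$ that has finite moments of all orders. This includes the box and Gaussian distributions. We take $W=1$ as the unit of energy. A sample $\omega$ is a sequence $(h_j)_{j\in\mathbb Z}$, of which the chain uses $h_1,\dots,h_L$.

The bond $b$ joins the sites $b$ and $b+1$, and we write $g_b=h_b-h_{b+1}$. A \emph{hop} on this bond exchanges two opposite spins. It has matrix element $2J$ and lowers the diagonal energy by $2\epsilon$, where
\begin{eqnarray}
\epsilon=S_b\left[g_b+J^{zz}(S_{b-1}-S_{b+2})\right]=S_b\,g_b+2kJ^{zz},\qquad k\in\{-1,0,1\}
\label{hop}
\end{eqnarray}
and the spins $S_j=\pm1$ are read just before the hop.

For two configurations $S$ and $S'$ of equal magnetization, the flux of up spins through the bond $b$ is
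\begin{eqnarray}
m_b=\frac12\sum_{j\le b}(S_j-S'_j),\qquad \vert m_{b+1}-m_b\vert\le1
\label{flux}
\end{eqnarray}
Any path from $S$ to $S'$ needs at least $n=\sum_b\vert m_b\vert$ hops. This number is attained, because the rightmost up spin that still has to move to the right is never blocked, and likewise on the left. So every shortest path uses the bond $b$ exactly $\vert m_b\vert$ times, always with $S_b={\rm sgn}(m_b)$. We call $n$ the \emph{order} of $S'$.

The spectrum at $J=0$ is almost surely non-degenerate. The eigenstate that reduces to $\vert S\rangle$ at $J=0$ has the component $J^nA(S,S')+O(J^{n+1})$ on $\vert S'\rangle$, with
\begin{eqnarray}
A(S,S')=\sum_{\rm shortest\ paths}\ \frac{1}{\epsilon_1(\epsilon_1+\epsilon_2)\cdots(\epsilon_1+\dots+\epsilon_n)}
\label{amplitude}
\end{eqnarray}
where $\epsilon_i$ refers to the $i$-th hop of the path, and $A(S,S)=1$.

\subsection{Pseudo-critical point of an eigenstate and main results}

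Following Ref.~\cite{monthus}, the pseudo-critical point of the eigenstate $S$ is the coupling at which its largest component of order $n=\lceil\alpha L\rceil$ equals one:
\begin{eqnarray}
\ln J_c(S,\omega,L)=-\frac{M_L(n)}{n},\qquad M_L(n)=\max_{S'\ {\rm of\ order}\ n}\ln\vert A(S,S')\vert
\label{defjc}
\end{eqnarray}
An empty maximum is $-\infty$. Ref.~\cite{monthus} takes $\alpha=1/2$ and zero magnetization. Here $\alpha>0$ is a parameter, and statistical statements refer to a label $S$ drawn uniformly among the $2^L$ configurations. The average over $S$ is $\langle\cdot\rangle$, and $\E$ and $\Prob$ refer to both $\omega$ and $S$. We shall prove the following statements.

\medskip
(A) \emph{Uniform bound.} There are positive constants $K$ and $q$, independent of $p$ and $J^{zz}$, and a stationary field $Q_b(\omega)\ge0$ with finite moments of all orders and $\E Q_b\le q-1$, such that almost surely
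\begin{eqnarray}
\ln\vert A(S,S')\vert\le Kn+\sum_{b:\,m_b\ne0}Q_b
\label{main}
\end{eqnarray}
for all $L$, $S$ and $S'$ simultaneously. Hence, almost surely for large $L$,
\begin{eqnarray}
\min_S J_c(S,\omega,L)\ge e^{-K-q/\alpha}
\label{minjc}
\end{eqnarray}

(B) \emph{Thermodynamic limit.} For every $\alpha>0$, $J_c(S,\omega,L)$ converges in probability to a constant $J_c(\alpha)\in(0,\infty)$.

\medskip
(C) \emph{Fluctuations.} For every $p$ and $J^{zz}$ there is $\alpha_0>0$ such that, for all $\alpha\in(0,\alpha_0)$ outside an at most countable set,
\begin{eqnarray}
\ln J_c(S,\omega,L)=\ln J_c(\alpha)+\frac{\sigma_s\,x_\omega+\sigma_e\,y_{S,\omega}}{\sqrt L}+o\left(\frac1{\sqrt L}\right),
\qquad \sigma_s>0,\ \ \sigma_e>0
\label{clt}
\end{eqnarray}
with the remainder understood in probability. The variable $x_\omega$ does not depend on the eigenstate and is asymptotically standard Gaussian. For almost every sample, $y_{S,\omega}$ is asymptotically standard Gaussian over the eigenstates. For an exceptional $\alpha<\alpha_0$, $\ln J_c$ is the larger of two expressions of this form, so the width within a sample is again of order $L^{-1/2}$.

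\medskip
(D) \emph{Arbitrary $\alpha$.} Fix $\alpha$, $J^{zz}$ and a density $p_0$ as above. For every small enough $\eta>0$ and then every large enough $B$, statement (C) holds with $\alpha_0>\alpha$ for the density
\begin{eqnarray}
p(h)=(1-\eta)\,p_0(h)+\frac{\eta}{2B}\,\theta(\vert h\vert\le B)
\label{mixture}
\end{eqnarray}

\section{Exact resummation of the paths into trees}
\label{sec_trees}

\subsection{Classes of paths}

Let us fix $S$ and $S'$, and label by $v=(b,i)$ the $i$-th hop through the bond $b=b(v)$. Two hops are \emph{close} if their bonds are at distance at most $2$. By Eq.~\ref{hop}, exchanging two consecutive hops that are not close gives another shortest path and changes no $\epsilon_v$.

We put two paths in the same \emph{class} if all close pairs occur in the same order. These relations generate a partial order $P$ on the hops (a heap in the sense of Ref.~\cite{viennot}). Any two total orders that extend $P$ are connected by exchanges of consecutive incomparable elements. The paths of the class are therefore exactly the total orders extending $P$, and each $\epsilon_v$ is constant on the class.

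The hops on the bonds $b$ and $b+1$ fill and empty the site $b+1$ in turn, so their order is fixed by $S$. A class is thus specified by the interleaving of the hops on $b$ and $b+2$ for each $b$, and the number of classes is at most
\begin{eqnarray}
\prod_b 2^{\vert m_b\vert+\vert m_{b+2}\vert}=4^n
\label{nclasses}
\end{eqnarray}

\subsection{Sum over one class}

For positive $\epsilon_v$, the term of Eq.~\ref{amplitude} is the integral of $e^{-\epsilon\cdot t}$ over $t_1\ge\dots\ge t_n\ge0$. The sum over a class is therefore
\begin{eqnarray}
\Phi_P=\int_{\cal K}d^nt\ e^{-\epsilon\cdot t},\qquad
{\cal K}=\{t:\ t_v\ge0\ \text{for all }v,\ \ t_u\ge t_v\ \text{if }u<_Pv\}
\label{cone}
\end{eqnarray}
We use three standard facts on polyhedral cones \cite{barvinok}. They are collected in Ref.~\cite{bflr}, which also contains the representation of Eq.~\ref{cone}.

(i) The integral of $e^{-\epsilon\cdot t}$ extends to a map from cones to rational functions of $\epsilon$. This map respects linear relations between indicator functions and vanishes on cones that contain a line.

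(ii) A linear relation between indicator functions of closed cones also holds for the dual cones.

(iii) A cone containing no line can be triangulated using only its generators.

Let us build a graph on the hops and one extra vertex $0$, with $t_0=0$. Each hop is joined to its immediate successors in $P$, or to $0$ if it has none. The immediate successors of a hop are close to it but not to each other, so there are at most two of them. The graph thus has at most $2n$ edges. Each edge gives an inequality $t_u-t_v\ge0$, and these inequalities define ${\cal K}$.

The dual of ${\cal K}$ is generated by these edge forms. It is full-dimensional and contains no line, so we can triangulate it by (iii). A set of $n$ edge forms is linearly independent exactly when it is a spanning tree. The indicator function of the dual cone is then a sum over distinct spanning trees, plus an integer combination of lower-dimensional cones. The duals of the latter contain lines, so they drop out by (ii) and (i). This use of duality is due to Brion \cite{brion}.

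Root a spanning tree at $0$, and let $T_v$ consist of $v$ and its descendants. The inequalities of the tree prescribe the signs of the $n$ differences $t_v-t_{{\rm parent}(v)}$. These differences are unimodular coordinates, and the coefficient of the $v$-th one in $\epsilon\cdot t$ is
\begin{eqnarray}
E_v=\sum_{u\in T_v}\epsilon_u
\end{eqnarray}
We obtain the identity of rational functions
\begin{eqnarray}
\Phi_P=\sum_{\rm trees\ of\ the\ triangulation}\pm\prod_v\frac1{E_v}
\label{trees}
\end{eqnarray}
with at most $\binom{2n}{n}\le4^n$ terms. It is similar in spirit to Gaudin's spanning-tree rule for Matsubara sums \cite{gaudin}. All hops on a given bond have the same direction, so each $E_v$ is a non-constant affine function of the fields, and is almost surely non-zero.

We shall also need a factorization property. Split the support of the flux into maximal groups in which successive bonds are at distance at most $2$. Performing only the hops of the $i$-th group gives a configuration $S'_i$, and we call $(S,S'_i)$ a \emph{cluster}. Hops of different clusters are never close, so the classes and the integral of Eq.~\ref{cone} factorize:
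\begin{eqnarray}
A(S,S')=\prod_iA(S,S'_i)
\label{factor}
\end{eqnarray}

In summary, Eqs.~\ref{nclasses} and \ref{trees} write every amplitude as a sum of at most $16^n$ products of $n$ inverse energies, for any $J^{zz}$.

\section{Small denominators}
\label{sec_small}

Around a given bond, the number of possible denominators involving $k$ hops is exponential in $k$, so a union bound gives only $\vert E_v\vert\ge e^{-ck}$. With this input, the Siegel--Bryuno counting of small divisors on trees \cite{siegel,gentile} yields $e^{cn\ln n}$, and the factorial reappears. We therefore use an observation that goes back to Refs.~\cite{imbrie,dghp}: spatially extended processes have independent denominators, while processes that revisit the same bonds have a small entropy. The recursion below combines the two effects without excluding any resonance. We write $\ln^+x=\ln\max(1,x)$.

\subsection{A local measure of the resonances of the sample}

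An \emph{atom} is a pair $a=(f,k)$. Here $f=(f_b)$ is a non-zero integer vector of finite support, whose successive support bonds are at distance at most $2$, and $k$ is an integer with $\vert k\vert\le\sum_b\vert f_b\vert$. Its energy and its size are
\begin{eqnarray}
\epsilon(a)=\sum_bf_bg_b+2kJ^{zz},\qquad s(a)=\sum_b\sqrt{\vert f_b\vert}
\end{eqnarray}
A \emph{coarse tree} $\tau$ is a finite rooted tree of atoms such that neighboring atoms have supports at distance at most $2$, and the vectors $f$ are linearly independent. Its support is the union of the supports of its atoms. With $E(a)$ the total energy of $a$ and its descendants, we set
\begin{eqnarray}
s(\tau)=\sum_{a\in\tau}s(a),\qquad U(\tau)=\sum_{a\in\tau}\ln^+\frac{2}{\vert E(a)\vert}
\end{eqnarray}

If $\tau$ has $r$ atoms, the $r$ energies $E(a)$ are affine functions of the fields with linearly independent integer gradients. Some $r\times r$ minor is then a non-zero integer. Conditioning on the remaining fields shows that the joint density of the $E(a)$ is at most $1$, and the same holds for any subset of them. We write each factor of $e^{U/2}$ as $1+\max(0,\sqrt{2/\vert E(a)\vert}-1)$ and expand the product, to get
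\begin{eqnarray}
\E\,e^{U(\tau)/2}\le\left[1+\int_{-2}^2dx\left(\sqrt{2/\vert x\vert}-1\right)\right]^r=5^r
\label{moment}
\end{eqnarray}

Let us now count the coarse trees. For a given $f$ there are at most $2s^2+1\le e^{2s}$ values of $k$. There are $w2^{w-1}$ supports of $w$ bonds that contain a given bond $b$. The sum over the atoms whose support contains $b$ thus satisfies
\begin{eqnarray}
\zeta(\beta)\equiv\sum_{a\ni b}e^{-\beta s(a)}\le\sum_{w\ge1}w\,2^{w-1}\Big(2\sum_{m\ge1}e^{-(\beta-2)\sqrt m}\Big)^w
\end{eqnarray}
This tends to zero at large $\beta$. We fix a numerical constant $\beta$ with $\zeta(\beta-1)\le1/50$.

Give each atom the weight $z(a)=10e^{-\beta s(a)}$, and let $Z_d(a)$ be the total weight of the coarse trees of root $a$ and depth at most $d$. The children of $a$ are distinct atoms, each containing one of at most $5s(a)$ bonds. As in cluster expansions \cite{kp}, the bound $Z_d(a)\le z(a)e^{s(a)}$ follows by induction on $d$, since it implies
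\begin{eqnarray}
Z_{d+1}(a)\le z(a)\exp\left[5s(a)\cdot10\,\zeta(\beta-1)\right]\le z(a)e^{s(a)}
\end{eqnarray}
A coarse tree whose support contains $b$ can be re-rooted at an atom containing $b$, at the cost of a factor $r\le2^r$. Hence $\sum_{\tau\ni b}5^re^{-\beta s(\tau)}\le10\,\zeta(\beta-1)\le1$. With Eq.~\ref{moment} and Markov's inequality, this gives for $u\ge2\beta$ and $\ell\ge1$
\begin{eqnarray}
\Prob\left[\exists\,\tau\ni b:\ s(\tau)\ge\ell,\ \ U(\tau)>u\,s(\tau)\right]\le e^{-(u/2-\beta)\ell}
\label{tail}
\end{eqnarray}

The stationary field
\begin{eqnarray}
\Lambda_b=\max\left(2\beta+2,\ \sup_{\tau\ni b}\frac{U(\tau)}{s(\tau)}\right)
\label{deflambda}
\end{eqnarray}
therefore has an exponential tail. Restricting the supremum to $s(\tau)<\ell$ changes it with probability at most $e^{-\ell}$, and leaves a function of the fields within distance $2\ell$ of $b$. These bounds do not depend on $p$ or $J^{zz}$.

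\subsection{Bound for an arbitrary tree}

Removing the vertex $0$ from a spanning tree of Eq.~\ref{trees} leaves rooted trees of hops, in which neighbors are close. Let $T$ be one of them, and let $\lambda_v=\ln^+(1/\vert E_v\vert)$. We prove in four steps the deterministic inequality
\begin{eqnarray}
\sum_{v\in T}\lambda_v\le9\sum_{v\in T}\Lambda_{b(v)}
\label{key}
\end{eqnarray}
For $C\subset T$, let $N_b(C)$ be the number of hops of $C$ on the bond $b$, let $N(C)$ be the vector of these numbers, and let $\epsilon(C)=\sum_{v\in C}\epsilon_v$.

\medskip
\emph{Step 1: cells.} A vertex $v$ is \emph{resonant at level} $t>0$ if $\lambda_v>t$. Its \emph{cell} at that level is $T_v$ minus the sets $T_u$ of its resonant strict descendants $u$. The cell is \emph{simple} if it has the form $T_v$ or $T_v\setminus T_u$. The resonant vertices form a forest under the ancestor relation, and at most half of the vertices of a forest have two or more children. So at least half of the cells are simple, and
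\begin{eqnarray}
\sum_v\lambda_v=\int_0^\infty dt\ \#\{v:\lambda_v>t\}\le2\int_0^\infty dt\ \#\{\text{simple cells at level }t\}
\label{step1}
\end{eqnarray}
The cells of one level are disjoint and connected. For $t<t'$, only the top vertex of a cell of level $t$ can be resonant at level $t'$. This cell is therefore contained in, or disjoint from, each cell of level $t'$. It follows that any two members of the family ${\cal F}$ of all simple cells are nested or disjoint.

\medskip
\emph{Step 2: grouping of the cells.} For $C\subset R$, both in ${\cal F}$, we call $C$ \emph{dominant in} $R$ if
\begin{eqnarray}
N_b(C)>\frac12N_b(R)\quad\text{for at least one bond }b
\end{eqnarray}
The \emph{successors} of $R$ are the maximal members of ${\cal F}$ that are contained in $R$ and not dominant in $R$. The \emph{heads} are the maximal members of ${\cal F}$, their successors, the successors of these, and so on. Every $C\in{\cal F}$ is dominant in the smallest head that contains it, since otherwise it would lie in a successor of that head.

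Let $c_R(t)$ be the number of simple cells of level $t$ that are dominant in the head $R$. Eq.~\ref{step1} gives
\begin{eqnarray}
\sum_v\lambda_v\le2\sum_{{\rm heads}\ R}\int_0^\infty dt\ c_R(t)
\label{step2}
\end{eqnarray}
The cells $C_i$ counted by $c_R(t)$ are disjoint, so they hold their majorities on distinct bonds $b_i$, and
\begin{eqnarray}
N_{b_i}(C_i)>\sum_{j\ne i}N_{b_i}(C_j)
\end{eqnarray}
A strictly diagonally dominant matrix is invertible. The vectors $N(C_i)$ are thus linearly independent.

\medskip
\emph{Step 3: one coarse tree for each head.} Let the head $R=T_v\setminus T_u$ be a cell of level $t_R$. If $R=T_v$, all references to $u$ are omitted. We put $\tilde\lambda_v=\min(\lambda_v,\lambda_u)>t_R$, and $\tilde\lambda_w=\lambda_w\le t_R$ for the other $w\in R$. Since $\epsilon(R\cap T_w)$ equals $E_w$ or $E_w-E_u$, we have
\begin{eqnarray}
\tilde\lambda_w\le\ln^+\frac{2}{\vert\epsilon(R\cap T_w)\vert}\qquad\text{for all }w\in R
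\label{tilde}
\end{eqnarray}

Each cell dominant in $R$ has the form $C=T_w$ or $C=T_w\setminus T_{w'}$. Let ${\cal Z}$ be the set of the vertices of $R$ that occur as such a $w$ or $w'$. It contains $v$, because $R$ is dominant in itself. We have
\begin{eqnarray}
N(C)=N(R\cap T_w)-N(R\cap T_{w'})
\end{eqnarray}
where the last term is absent unless $w'$ exists and lies in $R$. If $C$ is a cell of level $t$, the vertices appearing on the right have $\tilde\lambda>t$. This needs checking only for $w=v$. In that case either $C=R$, so that $\lambda_u>t$, or $C$ is strictly smaller than $R$, so that $t<t_R<\lambda_u$. By step 2,
\begin{eqnarray}
c_R(t)\le{\rm rank}\left\{N(R\cap T_w):\ w\in{\cal Z},\ \tilde\lambda_w>t\right\}
\label{rank}
\end{eqnarray}

Go through ${\cal Z}$ by decreasing $\tilde\lambda_w$, and keep $w$ whenever $N(R\cap T_w)$ is independent of the vectors already kept. The resulting set ${\cal B}$ starts with $v$, and the rank in Eq.~\ref{rank} equals $\#\{w\in{\cal B}:\tilde\lambda_w>t\}$.

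Now cut $R$ along the edges that join the vertices of ${\cal B}\setminus\{v\}$ to their parents. Each resulting piece $\pi$ is connected, so it defines an atom with $f_b={\rm sgn}(m_b)N_b(\pi)$ and energy $\epsilon(\pi)$. The vectors $N(\pi)$ are related to the vectors $N(R\cap T_w)$, $w\in{\cal B}$, by a unit triangular matrix, so they are independent. The pieces therefore form a coarse tree $\tau_R$, whose energies $E(a)$ are the numbers $\epsilon(R\cap T_w)$, $w\in{\cal B}$. Eqs.~\ref{rank}, \ref{tilde} and \ref{deflambda} give
\begin{eqnarray}
\int_0^\infty dt\ c_R(t)\le\sum_{w\in{\cal B}}\tilde\lambda_w\le U(\tau_R)\le s(\tau_R)\min_{x\in R}\Lambda_{b(x)}
\label{step3}
\end{eqnarray}

\emph{Step 4: sum over the heads.} No successor $R'$ of $R$ is cut in step 3. Indeed, each cut edge has exactly one end in some dominant cell $C$. If both ends were in $R'$, then $R'$ would meet $C$ without being contained in it. It would then contain $C$ and be dominant, which is excluded.

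Put $\rho(x,R)=N_{b(x)}(R')^{-1/2}$ if $x$ lies in a successor $R'$ of $R$, and $\rho(x,R)=1$ otherwise. With $\pi(x)$ the piece containing $x$,
\begin{eqnarray}
s(\tau_R)=\sum_{x\in R}N_{b(x)}(\pi(x))^{-1/2}\le\sum_{x\in R}\rho(x,R)
\label{step4}
\end{eqnarray}
The heads that contain a given $x$ form a chain, each being a successor of the previous one. Along this chain $N_{b(x)}$ is at least halved at each step and remains at least $1$. Hence
\begin{eqnarray}
\sum_{R\ni x}\rho(x,R)\le1+\sum_{j\ge0}2^{-j/2}=3+\sqrt2<\frac92
\label{geometric}
\end{eqnarray}
Eqs.~\ref{step2}, \ref{step3}, \ref{step4} and \ref{geometric} together prove Eq.~\ref{key}.

\subsection{Uniform bound on the amplitudes}

Let us also keep the gain due to large denominators, which will be needed for (D). A hop has at most two immediate predecessors in $P$, by the argument used for its immediate successors. So at most four tree edges meet at $v$, and $\epsilon_v$ is a signed sum of their denominators. One of these is at least $\vert\epsilon_v\vert/4$ in modulus. Each edge meets at most two hops, so $\sum_v\ln^+\vert E_v\vert\ge\frac12\sum_v\ln^+(\vert\epsilon_v\vert/4)$. With Eq.~\ref{key} and the count of section \ref{sec_trees}, we obtain
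\begin{eqnarray}
\ln\vert A(S,S')\vert\le\sum_b\vert m_b\vert\,(Y_b-D_b),\qquad
Y_b=\ln16+9\Lambda_b,\qquad D_b=\frac12\ln^+\frac{\vert g_b\vert-2\vert J^{zz}\vert}{4}
\label{product}
\end{eqnarray}

Let $X_b$ be a stationary function of the independent variables $(h_j,S_j)_{j\in\mathbb Z}$. We call it \emph{quasi-local} if it has all moments and if, in every norm $\Vert\cdot\Vert_r=(\E\vert\cdot\vert^r)^{1/r}$, it is approximated by functions of the sites within distance $\ell$ of $b$ with an error decaying faster than any power of $\ell$. For such a field and $r\ge2$,
\begin{eqnarray}
\Big\Vert\sum_{b=1}^N(X_b-\E X_b)\Big\Vert_r\le C_r\sqrt N
\label{rosenthal}
\end{eqnarray}
To see this, write $X_b-\E X_b=\sum_{\ell\ge0}\Delta_b^{(\ell)}$, where $\Delta_b^{(\ell)}$ is the increment of the conditional expectation when the window reaches the radius $\ell$. The sum of the $\Delta_b^{(\ell)}$ over $b$ splits into at most $2\ell+1$ sums of independent centered terms. By the Marcinkiewicz--Zygmund inequality its norm is at most $C_r'\sqrt{(2\ell+1)N}\,\Vert\Delta_0^{(\ell)}\Vert_r$, which is summable over $\ell$. In particular, deviations of order $N$ have a probability that decays faster than any power of $N$. These sums also obey the Central Limit Theorem, with variance $\lim N^{-1}{\rm Var}\sum_bX_b$ \cite{billingsley}.

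By Eq.~\ref{tail}, $Y_b$ is quasi-local with universal bounds. We choose a universal constant $K\ge\E Y_b+1$ and define
\begin{eqnarray}
Q_b=\sup_{a\le b}\ \sum_{j=a+1}^b(Y_j-K)\ \ge0
\label{queue}
\end{eqnarray}
Eq.~\ref{rosenthal} gives $\Prob(Q_b>u)\le\sum_N C_r^rN^{r/2}(N+u)^{-r}$ for every $r\ge2$, so all moments of $Q_b$ have universal bounds. The same estimate shows that the terms with $b-a>\ell$ matter with a probability that decays faster than any power of $\ell$. So $Q_b$ is quasi-local, and we can fix a universal $q\ge\E Q_b+1$.

Eq.~\ref{queue} is the waiting time of a queue \cite{lindley}, and satisfies $Y_b-K\le Q_b-Q_{b-1}$. A summation by parts and Eq.~\ref{flux} yield
\begin{eqnarray}
\sum_b\vert m_b\vert(Y_b-K)\le\sum_bQ_b\left(\vert m_b\vert-\vert m_{b+1}\vert\right)\le\sum_{b:\,m_b\ne0}Q_b
\label{parts}
\end{eqnarray}
Together with Eq.~\ref{product}, this proves Eq.~\ref{main}. The ergodic theorem gives $\sum_{b=1}^LQ_b\le qL$ for large $L$, and Eq.~\ref{minjc} follows.

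In summary, for $\vert J\vert<e^{-K-2q}W$, all forward components of order $n\ge L/2$ of all eigenstates are exponentially small in $n$. Since the constants do not depend on $J^{zz}$, this includes the isotropic chain $J^{zz}=J$.

\section{Thermodynamic limit of the pseudo-critical point}
\label{sec_limit}

\subsection{Chemical potential for the order}

In this section the two boundary spins are drawn at random like the others. Fixing them is a conditioning on an event of probability $1/4$, which preserves convergence in probability. We release the constraint on the order by introducing
\begin{eqnarray}
G_L(\mu)=\max_{n\ge0}\left[M_L(n)-\mu n\right]\ \ge0
\end{eqnarray}
This function is convex. Its two one-sided derivatives are minus the largest and minus the smallest order of an optimal $S'$.

No amplitude vanishes identically, because all terms of Eq.~\ref{amplitude} are positive when ${\rm sgn}(m_b)g_b>2\vert J^{zz}\vert$ on the support. So $A$ is a ratio of non-zero polynomials in the fields. Factorizing these one variable at a time, and using $\E\ln^+(1/\vert h-z\vert)\le2$ for all complex $z$, we get $\E\big\vert\ln\vert A\vert\big\vert<\infty$. In particular $\gamma_\ell(\mu)=\E G_{\ell-1}(\mu)/\ell$ is finite.

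By Eq.~\ref{factor}, the amplitudes of two segments separated by one frozen site multiply. So $G$ is superadditive, and Kingman's theorem \cite{kingman} gives almost surely
\begin{eqnarray}
\lim_{L\to\infty}\frac{G_L(\mu)}{L}=\gamma(\mu)=\sup_\ell\gamma_\ell(\mu)=\lim_{\ell\to\infty}\gamma_\ell(\mu)\in[0,\infty]
\end{eqnarray}
Eq.~\ref{main} shows that $\gamma(K)\le q$. Since $M_L(n)\le G_L(\mu)+\mu n$ for all $\mu$,
\begin{eqnarray}
\limsup_{L\to\infty}\frac{M_L(\lceil\alpha L\rceil)}{L}\le\varphi(\alpha)\equiv\inf_\mu\left[\gamma(\mu)+\alpha\mu\right]\le q+\alpha K
\label{upper}
\end{eqnarray}

\subsection{Matching lower bound}

In a segment of $\ell-1$ sites with $k$ up spins, the two extreme configurations are $k(\ell-1-k)$ hops apart. Any $S$ is at least half this far from one of them. The mean of the largest available order is thus at least
\begin{eqnarray}
\frac{(\ell-1)(\ell-2)}{8}
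\label{nmax}
\end{eqnarray}
which exceeds $\alpha\ell$ for large $\ell$. The function $\gamma_\ell(\mu)+\alpha\mu$ then tends to $+\infty$ for $\mu\to\pm\infty$, and has a finite minimum $\varphi_\ell(\alpha)$. Along $\ell=2^j$ these continuous functions increase, so their sublevel sets at the height $\lim\varphi_\ell(\alpha)$ are non-empty, compact and nested. A common point of these sets shows that $\varphi_\ell(\alpha)\to\varphi(\alpha)$. In particular $\varphi(\alpha)$ is finite.

Freeze every $\ell$-th site, and take $\mu$ at the minimum. Then $\alpha\ell$ lies between the mean smallest and the mean largest optimal order of a segment. Use the smallest optimizer in a suitable fixed fraction of the segments, and the largest one in the others. By the law of large numbers, the resulting configuration has order $\alpha L+o(L)$ and $\ln\vert A\vert=\varphi_\ell(\alpha)L+o(L)$.

To reach the order $\lceil\alpha L\rceil$ exactly, apply this construction to the first $(1-\delta)L$ sites with $\alpha'=(\alpha-\delta/10)/(1-\delta)$. Then $\delta L/10+o(L)$ hops are missing. In the rest of the chain, using every third bond offers $\delta L/6+o(L)$ isolated hops, and any choice among them changes $\ln\vert A\vert$ by $O(\delta L)$. The function $\varphi_\ell$ is concave and finite near $\alpha$, hence continuous there. Letting $\delta\to0$ and then $\ell\to\infty$ matches Eq.~\ref{upper}.

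In summary, statement (B) holds with $\ln J_c(\alpha)=-\varphi(\alpha)/\alpha$.

\section{Eigenstate-to-eigenstate and sample-to-sample fluctuations}
\label{sec_fluct}

\subsection{Decomposition of a sample into islands}

The \emph{span} of a cluster is the interval of bonds that runs from its first bond to three bonds past its last one. For a cluster of order $n$ it has at most $2n+2\le4n$ bonds. Given $\mu_0$, a cluster is \emph{profitable} if $\ln\vert A\vert\ge\mu_0n$. Take the union of the spans of all profitable clusters, for all initial configurations $S$ of the infinite chain. We call its maximal intervals \emph{islands}. They depend on the sample, but not on the eigenstate.

We call $\mu_0$ \emph{admissible} if two conditions hold.

(a) Eq.~\ref{main} holds with $K$ replaced by $\mu_0-1$, for some stationary field $Q'_b(\omega)\ge0$ with all moments finite.

(b) The length of the island containing a given bond has all moments finite.

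The value $\mu_0=K+8q$ is always admissible. Condition (a) holds with $Q'=Q$. For (b), suppose that the island of $b$ has at least $N$ bonds. Then $b$ lies in an interval $V$ of at least $N$ bonds that is a finite union of spans of profitable clusters. In a minimal such covering, each bond is covered at most twice. By Eq.~\ref{main}, the mean of $Q$ over each span is at least $2q$, so its mean over $V$ is at least $q\ge\E Q_b+1$. By Eq.~\ref{rosenthal}, such an interval exists with probability at most $\sum_{N'\ge N}N'\,C_r^rN'^{-r/2}$ for every $r$, which proves (b).

Now let $\mu_0$ be any admissible value, and let $\mu\ge\mu_0$. All clusters of a configuration that is optimal for $G_L(\mu)$ are profitable, since removing any other cluster would increase $\ln\vert A\vert-\mu n$. For an island $I$, let $G_I(\mu)$ be the maximum of $\ln\vert A\vert-\mu n$ over the configurations made of profitable clusters with spans in $I$. By (a), both $G_I$ and the order of any optimizer lie between $0$ and $Q'_I=\sum_{b\in I}Q'_b$. By (a) and (b), $Q'_I$ has all moments finite for the island containing a given bond.

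If $I=[b_1,b_2]$, the hops lie on $[b_1,b_2-3]$, and $G_I$ involves only the spins $S_{b_1-1},\dots,S_{b_2-1}$. The next island starts at $b_2+2$ or later. So different islands can be optimized separately, and they involve disjoint sets of spins. Put $X_b(\mu)=G_I(\mu)$ if $b$ is the first bond of an island $I$, and $X_b(\mu)=0$ otherwise. Then
\begin{eqnarray}
G_L(\mu)=\sum_{b=1}^LX_b(\mu)+O(1),\qquad\gamma(\mu)=\E X_0(\mu)
\label{sumx}
\end{eqnarray}
The error is bounded, uniformly in $\mu\ge\mu_0$, by the sum of $Q'_I$ over the islands containing the bonds $1$ and $L$.

Keeping only the clusters whose spans lie within distance $\ell$ of $b$ leaves $X_b$ unchanged, unless the island of $b$ is longer than $\ell$. Hence $X_b(\mu)$ and its right derivative $X_b'(\mu)$ are quasi-local, uniformly in $\mu\ge\mu_0$.

\subsection{Gaussian fluctuations at fixed chemical potential}

Let us split
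\begin{eqnarray}
\sum_{b=1}^LX_b-L\gamma=\sum_{b=1}^L\left(\langle X_b\rangle-\gamma\right)+\sum_{b=1}^L\left(X_b-\langle X_b\rangle\right)
\label{split}
\end{eqnarray}

In a fixed sample, the terms of the second sum are independent functions of the eigenstate. By the ergodic theorem, the sum of their variances is $Lv_e+o(L)$ with $v_e=\E[\langle X_0^2\rangle-\langle X_0\rangle^2]$, and the sum of their third absolute moments is $O(L)$. Lyapunov's theorem then gives a Gaussian limit for almost every sample, provided that $v_e>0$.

To check this, note that $\vert g_b\vert<e^{-\mu}$ has positive probability. On this event, the spin pattern
\begin{eqnarray}
S_b\ne S_{b+1},\qquad S_{b-1}=S_{b+2}
\label{pattern}
\end{eqnarray}
allows a single hop with $\ln\vert A\vert=\ln(1/\vert g_b\vert)>\mu$. So $b$ lies in an island, with $G_I>0$ for this pattern and $G_I=0$ when all spins are up. Thus $v_e>0$, and also $\gamma(\mu)>0$.

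The first sum of Eq.~\ref{split} is a sum of quasi-local functions of the sample. It is asymptotically Gaussian with variance $Lv_s$, where $v_s=\lim L^{-1}{\rm Var}\langle G_L\rangle$. To see that $v_s>0$, take $2\le b\le L-2$, and let $G^{(b)}$ be the optimum with no hop within distance $2$ of $b$. It does not depend on $h_b$ or $h_{b+1}$. Emptying the islands that meet these five bonds shows that $\E(G_L-G^{(b)})\le C$. The pattern of Eq.~\ref{pattern} has probability $1/4$, and allows the hop on $b$ to be added as a separate cluster. Therefore
\begin{eqnarray}
\E\left[\langle G_L\rangle\,\vert\,h_b,h_{b+1}\right]-\E G_L\ \ge\ \frac14\left(\ln\frac1{\vert g_b\vert}-\mu\right)-C
\end{eqnarray}
The right side exceeds $1$ with a probability $c>0$ that does not depend on $b$ or $L$. For even $b$, the left sides are mutually orthogonal projections of $\langle G_L\rangle-\E G_L$. Bessel's inequality gives $v_s\ge c/2$.

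The eigenstate fluctuations cannot be removed by subtracting a linear function of the diagonal energy $E(S)$ and of the magnetization. Indeed, no $X_b$ depends on the spin $S_{b_2}$ at the end of an island. The variance over $S$ of $\sum_bX_b-c_1E(S)-c_2\sum_jS_j$ is therefore at least the sum of $(c_1h_{b_2}+c_2)^2$ over the interior islands, which is extensive for $(c_1,c_2)\ne(0,0)$.

\subsection{Return to a fixed order}

On $[\mu_0,\infty)$, the function $\gamma$ is convex and positive, and it tends to zero by dominated convergence. We can thus define
\begin{eqnarray}
\alpha_0=-\gamma'(\mu_0^+)>0
\end{eqnarray}
For $0<\alpha<\alpha_0$, the minimizers of $\gamma(\mu)+\alpha\mu$ form a compact interval $[\mu_1,\mu_2]$ with $\mu_1>\mu_0$. A convex function has at most countably many affine pieces, so $\mu_1=\mu_2$ for all but countably many $\alpha$. With $n=\lceil\alpha L\rceil$ and $F(\mu)=\sum_{b=1}^LX_b(\mu)+\mu n$, we now show that, in probability,
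\begin{eqnarray}
M_L(n)=\min\left[F(\mu_1),F(\mu_2)\right]+o(\sqrt L)
\label{equivalence}
\end{eqnarray}
The upper bound follows from $M_L(n)\le G_L(\mu)+\mu n$ and Eq.~\ref{sumx}.

For the lower bound, fix $0<\delta<\mu_1-\mu_0$, and let $\tilde G(\mu)$ be the optimum when the last $\lfloor L^{1/4}\rfloor$ spins are frozen. The following properties hold with probability tending to one.

(i) The convex function $\tilde G(\mu)+\mu n$ has a minimizer $\hat\mu\in[\mu_1-\delta,\mu_2+\delta]$, because $\tilde G/L\to\gamma$.

(ii) Every island that meets the chain has $Q'_I\le L^{1/10}$.

(iii) The frozen end contains at least $L^{1/10}$ possible hops that are close neither to each other nor to the rest of the chain, each with $\vert\epsilon\vert\le L$.

At $\hat\mu$, the number $n$ lies between the smallest and the largest optimal order. Switch the islands one at a time from their smallest to their largest optimizer. By (ii), one meets an optimal configuration whose order is between $n-L^{1/10}$ and $n$. We complete it with hops from (iii). Using (ii) again to compare $\tilde G$ with $\sum_bX_b$, we obtain
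\begin{eqnarray}
M_L(n)\ge F(\hat\mu)-O\left(L^{1/4+1/10}\right)
\end{eqnarray}

It remains to compare $F(\hat\mu)$ with $F(\mu_1)$ and $F(\mu_2)$. On $[\mu_1,\mu_2]$, the convex functions $X_b$ have an affine mean, so they are almost surely affine, and the minimum of $F$ is at an end point. On $[\mu_2,\mu_2+\delta]$, the function $\gamma(\mu)+\alpha\mu$ is at least its value at $\mu_2$, so
\begin{eqnarray}
F(\mu)\ge F(\mu_2)-\delta-\int_{\mu_2}^{\mu_2+\delta}d\mu'\ \Big\vert\sum_{b=1}^L\left(X_b'(\mu')-\E X'_b(\mu')\right)\Big\vert
\end{eqnarray}
By Eq.~\ref{rosenthal}, the integral has mean at most $C\delta\sqrt L$. The interval $[\mu_1-\delta,\mu_1]$ is treated in the same way. Since $\delta$ is arbitrary, Eq.~\ref{equivalence} follows.

Finally, $F(\mu_i)-L\varphi(\alpha)$ equals the left side of Eq.~\ref{split} at $\mu_i$, up to a bounded term. Dividing by $-n$ proves statement (C), with $\sigma_s=\sqrt{v_s}/\alpha$ and $\sigma_e=\sqrt{v_e}/\alpha$.

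\subsection{Arbitrary $\alpha$ in the presence of a few large fields}

We now take the density of Eq.~\ref{mixture} with $B\ge1$, so that $p\le1$ and the constants $K$ and $q$ are unchanged. To prove (D), we need an admissible $\mu_0$ with $-\gamma'(\mu_0^+)>\alpha$.

Choose $\ell$ such that Eq.~\ref{nmax} exceeds $4\alpha\ell$, and let $\eta$ satisfy $(1-\eta)^\ell\ge1/2$. With probability at least $1/2$, all fields of a segment of $\ell-1$ sites are drawn from $p_0$. Keeping only this event and using a configuration of largest order, we get
\begin{eqnarray}
\gamma(\mu)\ge\gamma_\ell(\mu)\ge2\alpha\vert\mu\vert-C\qquad\text{for }\mu<0
\end{eqnarray}
with $C$ independent of $\eta$ and $B$. We fix $\mu_0<0$ such that $2\alpha\vert\mu_0\vert-C-q>\alpha(K+\vert\mu_0\vert)$. If $\mu_0$ is admissible, convexity and $\gamma(K)\le q$ give
\begin{eqnarray}
-\gamma'(\mu_0^+)\ge\frac{\gamma(\mu_0)-\gamma(K)}{K-\mu_0}>\alpha
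\end{eqnarray}

Let us show that $\mu_0$ is admissible for large $B$. Put $\chi_b=1$ if $\vert g_b\vert\ge\sqrt B$, and $\chi_b=0$ otherwise. A \emph{wall} is a set of four consecutive bonds with $\chi_b=1$. For large $B$, a wall starts at a given bond with probability at least $\kappa=\eta^5/2$. In Eq.~\ref{product} we have $D_b\ge D\chi_b$, with a constant $D$ that tends to infinity with $B$.

Set $D_*=(K+1-\mu_0)/\kappa$. The field $Y_b-D_*\chi_b$ has mean at most $\mu_0-2$, and is quasi-local uniformly in $B$. We repeat Eqs.~\ref{queue} and \ref{parts} for this field, with $\mu_0-1$ in place of $K$. This gives a quasi-local field $Q'_b$, with bounds uniform in $B$, such that for $D\ge D_*$
\begin{eqnarray}
\ln\vert A\vert\le(\mu_0-1)n+\sum_{b:\,m_b\ne0}\left[Q'_b-(D-D_*)\chi_b\right]
\label{walls}
\end{eqnarray}
This proves (a).

For (b), consider again an interval $V$ that is a union of spans of profitable clusters, covering each bond at most twice. Every bond of a span is at most three steps to the right of a support bond. So each wall in $V$ contains a support bond of one of these clusters, and each such bond belongs to at most four walls. The sum in Eq.~\ref{walls} is positive for a profitable cluster, so
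\begin{eqnarray}
(D-D_*)\ \#\{\text{walls in }V\}\le8\sum_{b\in V}Q'_b
\end{eqnarray}
Take $B$ so large that $(D-D_*)\kappa>16(\E Q'_b+1)$. Then either $V$ contains fewer than $\kappa\vert V\vert/2$ walls, or the mean of $Q'$ over $V$ exceeds $\E Q'_b+1$. By Eq.~\ref{rosenthal}, both events have a probability that decays faster than any power of $\vert V\vert$. Summing over the intervals $V$ that contain a given bond proves (b), and hence (D).

\section{Conclusion}
\label{sec_conclusion}

We have shown that the factorial number of paths in the forward approximation of the interacting Heisenberg chain cancels exactly, and that the remaining small denominators cost only a constant factor per hop. As a result, the pseudo-critical couplings of all eigenstates are bounded away from zero, and those of typical eigenstates have a deterministic limit for every $\alpha$.

For $\alpha<\alpha_0$, we have also determined their fluctuations. The largest component is $(J/J_c)^n$, so its decay length diverges with the exponent $\nu_{loc}=1$, while the width of the distribution of $J_c$ corresponds to $\nu_{FS}=2$. At the value $\alpha=1/2$ of Ref.~\cite{monthus}, this width holds for a set of field distributions that is dense in total variation, and for these it rules out a Gumbel law of width $1/L$. The reason is that the exponentially many amplitudes share the same local factors, so that their maximum is a product over finite islands. In contrast to the toy model of Ref.~\cite{monthus}, the width $L^{-1/2}$ is already present within a single sample in the middle of the spectrum: the spin configuration labelling the eigenstate selects which local resonances are active.

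Three limitations should be noted. First, for a prescribed distribution such as the box, statements (A) and (B) cover $\alpha=1/2$, but the fluctuation law is proved only below $\alpha_0$. Second, the constants have not been optimized and give no useful numerical estimate of $J_c(\alpha)$. Third, all results concern the lowest-order coefficient of each component. Self-energy corrections and avalanches are not included, so these results do not prove localization of the exact eigenstates.

\end{document}
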